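# Target space entanglement and a bulk area in the bubbling geometry for arbitrary Young diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a quantitative relation between the target space entanglement entropy of half-BPS states of $\mathcal N=4$ super Yang-Mills theory and an area in the bubbling AdS geometry. A Young diagram defines a droplet of concentric rings with $M$ edges. For a smooth subregion whose boundary is transversal to the edges, we prove that $S=\kappa L+\mathcal A/3\pi+O(M)$. Here $L$ is the flat length of the boundary inside the droplet, and $\mathcal A$ is the area, in the optical metric, of a bulk surface standing on that boundary. The error bound is uniform in the number of fermions and in the number, widths and positions of the rings. For a half-plane through the origin, the formula holds for every Young diagram. It applies to stacks of giant gravitons of both kinds, and to states whose entropy lies between an area law and a volume law.

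## 1 Introduction

The Ryu-Takayanagi formula [1] turns the entanglement between spatial regions of a field theory into a bulk area. Directions that emerge from matrix eigenvalues call for another notion, the target space entanglement entropy [2]. It has been proposed that this entropy also measures an area, with coefficient $1/4G_N$ [3].

The half-BPS sector of $\mathcal N=4$ super Yang-Mills theory allows a direct test, since its states are free fermions [4,5] and their geometries are known [6]. Tsuchiya and Yamashiro [7] computed the entropy of a concentric disc for the ground state, one AdS giant graviton and one giant graviton. They found that it resembles the proper length of the boundary circle. The agreement was qualitative, the two signs differed for the giant graviton, and the effective Newton constant was left open.

More is known about the fermions. The area law of a filled Landau level was computed in [8] and proved for smooth regions in [9]. Das, Hampton and Liu [10] treated general shapes deep inside a half-BPS droplet in the second-cumulant approximation. Concentric regions were analysed for the ground state in [11] and for a single ring in [12]. A cut through a straight edge produces a chiral logarithm [13], and an area bound for regions touching a wall was proved in [14]. In one dimension, logarithmic asymptotics are known for a fixed number of intervals [15], and faster growth is known for states with many Fermi points [16]. We know of no earlier formula that is uniform in the number of rings, or that gives the entropy quantitatively in terms of the bubbling metric.

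In this paper we prove such a formula:

$$S=\kappa L+\frac{\mathcal A}{3\pi}+O(M),\qquad \kappa=\frac1{\sqrt2\,\pi}\int_{-\infty}^{\infty}H\!\left(\tfrac12\operatorname{erfc}\mu\right)d\mu ,\tag{1.1}$$

where $H(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$. The constant $\kappa$ is the known one of [8,9]. The new content is the bulk term and the uniform error. The proof removes the thinnest rings one at a time and shows that the entropy and the area obey the same recursion. The idea of always removing the smallest scale comes from the real-space renormalization of random spin chains [17].

Section 2 recalls the fermions, the geometry and the entropy. We compute the entropy in section 3, and in section 4 we compute the area and compare the two. Section 5 discusses the result. The operator estimates are proved in the appendices.

## 2 Review

### 2.1 Complex matrix model and fermions

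The eigenvalues of the complex matrix model behave as fermions in the lowest Landau level [5]. We scale $z=re^{i\phi}$ so that each fermion occupies area $\pi$. The orbitals are then

$$e_l(z)=\frac{z^le^{-|z|^2/2}}{\sqrt{\pi\,l!}},\qquad l=0,1,2,\dots$$

A Young diagram labels the Slater determinant with a finite set $I$ of $N\ge1$ occupied levels. We write $I^c$ for the empty levels and $[a,b)$ for the levels $a,\dots,b-1$.

An *edge* is an integer $x\ge1$ such that exactly one of $x-1$ and $x$ is occupied. Its radius is $R=\sqrt x$. The number $M$ of edges is, up to $O(1)$, twice the number of corners of the diagram. A *run* is a maximal interval of levels with the same occupation.

For a set $X$ of levels, let $D_X=\bigcup_{l\in X}\{l\le|z|^2<l+1\}$. The droplet is $D=D_I$.

### 2.2 Bubbling geometry

Omitting the two three-spheres, the metric of [6] for a circular droplet is

$$ds^2=-h^{-2}(dt+Vd\phi)^2+h^2(dy^2+dr^2+r^2d\phi^2).$$

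It is determined by

$$h^4=\frac{u(1-u)}{y^2},\qquad u=u_I,\qquad u_X(z,y)=\frac{y^2}{\pi}\int_{D_X}\frac{d^2z'}{(|z-z'|^2+y^2)^2}.\tag{2.1}$$

The function called $z$ in [6] is $\frac12-u$, and $1-u=u_{I^c}$. For a disc of radius $R$, the functions $u$ and $V$ are

$$U_R=\frac12-\frac{r^2+y^2-R^2}{2\Delta},\qquad V_R=\frac12-\frac{r^2+y^2+R^2}{2\Delta},$$

where $\Delta^2=((r-R)^2+y^2)((r+R)^2+y^2)$. For general $I$ they are alternating sums of these over the edges. Direct calculation gives

$$U_R(1-U_R)=\frac{R^2y^2}{\Delta^2},\qquad 0\le\partial_RU_R=\frac{2Ry^2(r^2+y^2+R^2)}{\Delta^3}\le\frac{2y^2}{((r-R)^2+y^2)^{3/2}},\tag{2.2}$$

$$y\,\partial_yV=-r\,\partial_ru,\qquad y\,\partial_rV=r\,\partial_yu .\tag{2.3}$$

Let $\rho_X^2=y^2+\operatorname{dist}(z,D_X)^2$. Integrating the kernel in (2.1) over the exterior of a disc gives

$$u_X\le y^2/\rho_X^2 .\tag{2.4}$$

### 2.3 Target space entanglement entropy

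We use the definition of [7]. Let $P_X$ be the projection in $L^2(\mathbb C)$ onto the orbitals in $X$. Put $P=P_I$, let $\Pi$ project onto all the orbitals, and let $Q$ be multiplication by the indicator of a subregion $A$. Then $S=\sum_jH(\lambda_j)$, where the $\lambda_j$ are the eigenvalues of the overlap matrix $PQP$ [18].

The operator $K=(1-P)QP$ has singular values $\sqrt{\lambda_j(1-\lambda_j)}$. Define $F$ by $F(\sqrt{\lambda(1-\lambda)})=H(\lambda)$, and extend it as a constant beyond $1/2$. Then

$$S=\Phi(K),\qquad \Phi(\mathcal O):=\sum_jF(\sigma_j(\mathcal O)),$$

where $\sigma_j$ are the singular values.

The function $F$ is Lipschitz. Mirsky's inequality [19] states that $\sum_j|\sigma_j(\mathcal O)-\sigma_j(\mathcal O')|\le\|\mathcal O-\mathcal O'\|_1$, where $\|\cdot\|_1$ is the trace norm. Hence

$$|\Phi(\mathcal O)-\Phi(\mathcal O')|\le C\|\mathcal O-\mathcal O'\|_1 .\tag{2.5}$$

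We write $\mathcal O\approx\mathcal O'$ when the right side is $O(1)$. The functional $\Phi$ is invariant under adjoints. It is additive for operators with orthogonal ranges and orthogonal initial spaces.

## 3 Target space entanglement entropy for a general Young diagram

### 3.1 Subregions

Fix $A_0$, either a half-plane or a bounded region whose boundary consists of finitely many disjoint smooth simple closed curves. Let $A=\Lambda A_0$ with $\Lambda\ge1$; the natural choice is $\Lambda=\sqrt N$. Fix $0<\delta\le\frac12$. Our only assumption on the state is the following.

**(T)** For each edge radius $R$, every circle $|z|=r$ with $|r-R|\le\delta R$ meets $\partial A$, if at all, at angles of at least $\delta$.

Thus the edges must stay away from circles tangent to $\partial A$. For a half-plane through the origin, (T) holds for every $I$. **Throughout, the constants $c,C$ and those in $O(\cdot)$ depend only on $A_0$ and $\delta$.**

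The curve $\partial A$ has length at most $Ct$ in any disc of radius $t$. Two points of it within distance $c\Lambda$ are joined by an arc of at most twice that distance. With (T), these facts have two consequences at each edge $x$.

First, in the annulus $|r-R|\le\delta R$ the boundary consists of $\nu(x)\le C$ graphs $\phi=\phi_j(r)$. They satisfy $|\phi_j'|\le C/R$, and the angles $\phi_j(R)$ are at least $c$ apart. Second,

$$\operatorname{length}\big(\partial A\cap\{|r-R|\le t\}\big)\le Ct\qquad(t>0).\tag{3.1}$$

We put $L=\operatorname{length}(\partial A\cap D)$, measured in the flat metric.

### 3.2 Three estimates

Write $T[X,Y]=P_XQP_Y$ and $B=(1-\Pi)Q\Pi$. Then

$$K=BP+T[I^c,I],$$

and the two terms have orthogonal ranges.

At an edge $x$, call two sets of levels *separated* in either of the following cases.

- **(a)** $X$ is an interval in $[x-2d,x+2d]$ and $\operatorname{dist}(X,Y)\ge d/4$, for some $1\le d\le R$.
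- **(b)** $X\subset[0,x)$, $Y\subset[x,\infty)$ and $\operatorname{dist}(X,Y)\ge R/4$.

The *window* of size $n$ at $x$ is the pair $X=[x,x+n)$, $Y=[x-n,x)$.

**Lemma 1.** *For separated sets, $T[X,Y]\approx0$. For $X$ as in (a), also $BP_X\approx0$.*

**Lemma 2.** *For a window with $1\le n\le R/4$, $\ \Phi(T[X,Y])=\frac{\nu(x)}{12}\log n+O(1)$.*

**Lemma 3.** $\Phi(BP)=\kappa L+O(M)$.

The proofs are in appendices A and B.

### 3.3 Removing the rings

Call a run $[a,b)$ *short* if $b-a\le\sqrt a$. As long as short runs exist, choose one of minimal length $d$ and reverse its occupation. This deletes its two edges and creates none. Assign the scale $d_x=d$ to both deleted edges. To each edge that survives to the end, assign $d_x=\sqrt x$. Ties may be broken in any way. Define

$$\mathcal E=\sum_{\text{edges }x}\nu(x)\log d_x .$$

A run that is adjacent to an edge $x$ and is not short has length at least $\sqrt{x/2}$. This is clear if it starts at $x$ or at $0$. Otherwise it is $[a,x)$ with length $d'>\sqrt a$, so $x=a+d'<2d'^2$. In particular, at each step both neighbours of the chosen run have length at least $d/2$.

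**Proposition 1.** $S=\kappa L+\frac1{12}\mathcal E+O(M)$.

*Proof.* Consider one step, which reverses $J=[a,b)$ and changes $I$ into $I'$. Put $d=b-a$, $n=\lfloor d/4\rfloor$ and $J^+=[a-n,b+n)$.

The entries of $T[I^c,I]$ are indexed by pairs of levels with opposite occupation. These pairs are of three kinds.

1. Both levels lie outside $J^+$. These pairs are the same for $I$ and $I'$.
2. The pair lies in the window of size $n$ at $a$ or at $b$.
3. The pair lies in one of the following blocks: $J$ against levels outside $J^+$; a collar $[a-n,a)$ or $[b,b+n)$ against levels beyond the neighbouring runs; or a collar against the part of $J$ outside its window.

The blocks of the third kind are separated in the sense (a). For $I'$, the only pairs not of the first kind couple $J^+$ to levels beyond the neighbouring runs, and these are also separated.

Let $K_0$ be the sum of $BP_{I\setminus J^+}$ and the entries of the first kind. Lemma 1 gives

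$$K(I')\approx K_0,\qquad K(I)\approx K_0\oplus(\text{window at }a)\oplus(\text{window at }b).$$

By (2.5) and Lemma 2,

$$S(I)=S(I')+\frac{\nu(a)+\nu(b)}{12}\log d+O(1).\tag{3.2}$$

If $n=0$, the windows are absent and $\log d=O(1)$, so this still holds. The ring $D_J$ has width at most $\frac12$, so $L$ changes by $O(1)$ by (3.1). There are at most $M/2$ steps.

It remains to treat a set $I$ with no short run. Take the window of size $\lfloor R/4\rfloor$ at each edge. By the lower bound on the run lengths, these windows are disjoint.

Assign each pair $l\notin I$, $m\in I$ to the end of the run of $m$ that faces $l$. The pairs assigned to an edge form its window and two blocks separated in the sense (b). Hence $T[I^c,I]$ equals the orthogonal sum of the windows up to trace norm $O(M)$.

By Lemma 1, deleting the window levels from $P$ changes $BP$ by trace norm $O(M)$. After this deletion, the term is orthogonal to all the windows. Therefore

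$$S=\Phi(BP)+\sum_x\frac{\nu(x)}{12}\log\sqrt x+O(M).$$

Lemma 3 and (3.2) finish the proof. ∎

## 4 Area of a bulk surface in the bubbling geometry

On a slice of constant $t$, we extend $\partial A$ into the bulk:

$$\Sigma=\Big\{(z,y):\ z\in\partial A,\ \ \frac1{1+|z|}\le y\le1\Big\}.$$

The upper cutoff is the magnetic length. The lower cutoff is of the order of the width of a ring that holds one fermion.

Let $\mathcal A$ be the area of $\Sigma$ in the optical metric $ds^2/|g_{tt}|=h^2ds^2$:

$$\mathcal A=\int_\Sigma h^2\,d(\text{Area})=\int_\Sigma h^2\sqrt{h^4dr^2+q\,r^2d\phi^2}\;dy,\qquad q=h^4-\frac{V^2}{r^2}.$$

### 4.1 The angular part of the area

**Lemma 4.** *We have $q\ge0$, and $\mathcal A=\mathcal A_0+O(M)$ with $\mathcal A_0=\int_\Sigma h^4\,|dr|\,dy$.*

*Proof.* Positivity of $q$ reflects the absence of closed timelike curves [20], and we check it directly. Fix $r$ and $y$. By (2.2), $-yV_R=w(U_R)$, where

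$$w(p)=\tfrac12\Big(\sqrt{y^2+4r^2p(1-p)}-y\Big).$$

This function is concave, is symmetric about $p=\frac12$, and vanishes at $0$ and $1$. As $R$ increases, $U_R$ increases from $0$ to $1$. So $-yV$ is the integral of $w'$ over a subset of $[0,1]$ of measure $u$. Since $w'$ is decreasing,

$$y|V|\le w(u)\le r\sqrt{u(1-u)},$$

which is the statement $q\ge0$.

Next, (2.3) shows that $q$ is a divergence:

$$q=\frac1r\,\partial_r\big[(1-2u)V\big]-\partial_y\Big[y\Big(h^4+\frac{V^2}{r^2}\Big)\Big].\tag{4.1}$$

By (2.4),

$$\frac{V^2}{r^2}\le h^4\le\max_{\text{edges}}\frac1{(r-R)^2+y^2}.\tag{4.2}$$

Integrate (4.1) over $r\ge\frac12$ and $\epsilon\le y\le1$. The boundary term at $y=1$ is negative, and the one at $y=\epsilon$ is at most $2\pi M$. After an integration by parts, the first term is bounded by

$$C+\sum_{\text{edges}}\int_0^1dy\int_{1/2}^\infty\frac{dr}{r\sqrt{(r-R)^2+y^2}}\le CM .$$

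Letting $\epsilon\to0$, we get $\int_{1/2}^\infty dr\int_0^1q\,dy\le CM$.

Inside the annuli of (T), the area element exceeds $h^4|dr|\,dy$ by at most $\frac12q\,(r\,d\phi/dr)^2|dr|\,dy$. The slope and the number of branches are bounded there, so the total excess is $O(M)$. Outside the annuli, the area element is at most $h^4$ times the flat one. Its integral is $O(M)$ by (4.2) and (3.1). ∎

### 4.2 Removing the rings

By (2.1), $\mathcal A_0=\mathcal A_0[I^c,I]$, where

$$\mathcal A_0[X,Y]=\int_\Sigma\frac{u_Xu_Y}{y^2}\,|dr|\,dy .$$

This quantity is nonnegative, symmetric, and additive in each argument.

**Lemma 5.** *For separated sets, $\mathcal A_0[X,Y]=O(1)$. For a window with $1\le n\le R/4$, $\ \mathcal A_0[X,Y]=\frac\pi4\nu(x)\log n+O(1)$.*

*Proof.* Put $\rho^2=(r-R)^2+y^2$. By (3.1), the set $\{\rho\le t\}$ has measure at most $Ct^2$. By (2.4), the integrand is at most $1/\max(\rho_X,\rho_Y)^2$.

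*Case (a).* Put $\omega=d/R$. The radii of $D_X$ lie within $3\omega$ of $R$. On $\rho>6\omega$, (2.2) gives $u_X\le C\omega y^2/\rho^3$, which contributes $O(1)$.

On $\rho\le6\omega$ we have $\max(\rho_X,\rho_Y)\ge c\omega$. For $d\ge16$ this follows from the radial gap between $D_X$ and $D_Y$. For $d<16$ it follows from the lower cutoff on $y$. So this region also contributes $O(1)$.

*Case (b).* The radial gap for $R\ge16$, or the cutoff for $R<16$, gives $\max(\rho_X,\rho_Y)\ge c(1+|r-R|)$. The integral is $O(1)$ by (3.1) and $y\le1$.

*Window.* Put $\omega=n/R$ and $\epsilon=\min(\delta,\frac16)$. The region $\rho>6\omega$ is treated as in (a). Since $\max(\rho_X,\rho_Y)\ge\rho$, the region $\epsilon\omega<\rho\le6\omega$ contributes $O(1)$.

Both rings have width at least $\omega/3$. So on $\rho\le\epsilon\omega$, (2.4) gives $u_Y=U_R+O(y^2/\omega^2)$ and $u_X=1-U_R+O(y^2/\omega^2)$. By (2.2),

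$$\frac{u_Xu_Y}{y^2}=\frac1{4\rho^2}+O\Big(\frac1{\rho R}+\frac1{\omega^2}\Big).$$

The surface covers this half-disc $\nu(x)$ times, and the lower cutoff is comparable to $1/R$. The integral is therefore $\frac\pi4\nu(x)\log(\omega R)+O(1)$. ∎

**Proposition 2.** $\mathcal A=\frac\pi4\mathcal E+O(M)$.

*Proof.* Use the same partitions of pairs of levels as in Proposition 1. Each separated block contributes $O(1)$, and each window is given by Lemma 5. One step of the removal thus lowers $\mathcal A_0$ by $\frac\pi4(\nu(a)+\nu(b))\log d+O(1)$. Each surviving edge contributes $\frac\pi4\nu(x)\log\sqrt x+O(1)$. Now apply Lemma 4. ∎

### 4.3 Comparison with the entropy

Eliminating $\mathcal E$ between the two propositions gives our main result.

**Theorem.** *For every $\Lambda\ge1$ and every Young diagram satisfying (T),*

$$\Big|\,S-\kappa L-\frac{\mathcal A}{3\pi}\,\Big|\le C(A_0,\delta)\,M .$$

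The Rényi entropies of index $\alpha\ge\frac12$ also have a Lipschitz function $F$, so the same proof applies to them. The coefficient $1/3\pi$ becomes $(1+1/\alpha)/6\pi$, and $H$ is replaced in $\kappa$ by the binary Rényi entropy.

**Corollary.** *Let $A$ be a half-plane through the origin. There are absolute constants such that every Young diagram satisfies $S\ge cM$ and*

$$c\,(L+\mathcal A)\le S\le C\,(L+\mathcal A).$$

*Proof.* The inequality $H(\lambda)\ge4\log2\cdot\lambda(1-\lambda)$ gives $S\ge c\sum_{\text{edges}}|\langle e_{x-1},Qe_x\rangle|^2$. Each of these matrix elements has modulus $\langle g_{x-1},g_x\rangle/\pi\ge c$, by (A.3) below. So $S\ge cM$.

On the box $R\le r\le R+1/R$, $\ 1\le(1+R)y\le2$, the rings of the levels $x-1$ and $x$ each contribute at least $c$ to (2.1). Hence $h^4\ge cR^2$ there. The boxes have area comparable to $R^{-2}$ and bounded overlap, so $\mathcal A\ge cM$. The theorem now gives both inequalities. ∎

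A similar box argument shows that halving the lower cutoff adds at least $cM$ to $\mathcal A$. The error in the theorem is thus no larger in order than the cutoff ambiguity of the area.

We now apply the result to three families of states, assuming (T) in each.

**The ground state.** Here $M=1$ and $S=\kappa L+\frac{\nu}{24}\log N+O(1)$. For a concentric disc inside the droplet this is $2\pi\kappa r+O(1)$, the linear law of [7]. For $\nu=2$ the logarithm is the chiral term of [13].

**Stacks of giant gravitons.** Start from the ground state and reverse the levels $[a,a+d)$. Take $d\le\sqrt a$, with $a$ and $|a-N|$ of order $N$. This creates $d$ giant gravitons if $a<N$, and $d$ AdS giant gravitons if $a>N$. Subtract the ground state values as in [7], and denote the differences by a prime. If $\partial A$ crosses the stack $\nu$ times, then

$$S'=\frac\nu6\log d+O(1),\qquad \mathcal A'=\frac{\pi\nu}2\log d+O(1).$$

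So $S'=\mathcal A'/3\pi+O(1)$, with the same sign and coefficient for both kinds of brane.

**Many rings.** Let $d\le\sqrt N$ divide $N$, and let occupied and empty runs of length $d$ alternate in $[0,2N)$. Take $A$ to be a half-plane through the origin.

Removing the short occupied runs assigns $d_x=d$ to all but $d+O(1)$ edges. The survivors are $x=kd$ with $k\le d+O(1)$, and $\sum_k\log\sqrt{kd}=d\log d+O(d)$. Since $L=O(\sqrt N)=O(N/d)$,

$$S=\frac{N}{3d}\log d+O\Big(\frac Nd\Big),\qquad \mathcal A=\frac{\pi N}{d}\log d+O\Big(\frac Nd\Big).$$

As $d\to\infty$, the bulk area gives the entire leading term: $S/\mathcal A\to1/3\pi$. For $d$ of order $N^\beta$ with $0<\beta\le\frac12$, the entropy grows like $N^{1-\beta}\log N$.

## 5 Conclusion and discussion

We have expressed the target space entanglement entropy through the bubbling geometry, with an error of order one per edge of the droplet. Apart from the known length term, the entropy is the area of $\Sigma$ weighted by an effective Newton constant

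$$\frac1{4G_{\rm eff}}=\frac{1}{3\pi\,|g_{tt}|}.$$

This gives a quantitative form of the comparison begun in [7]. The boundary curve is replaced by a surface standing on it, and the coefficient depends on position through the redshift.

The result has three limitations.

First, (T) excludes a circle lying on top of a giant graviton, which produced the peaks in [7]. Those peaks have height at most $\log2$ and are below our accuracy.

Second, when $M$ is proportional to $N$, as for typical superstar microstates [21], the corollary proves a volume law but does not fix its coefficient.

Third, $\Sigma$ is two-dimensional and lies at values of $y$ at or below the Planck scale. The theorem is a statement about the classical metric functions. It is not a derivation of the ten-dimensional Bekenstein-Hawking formula. Such a derivation would presumably involve the off-diagonal matrix elements, which are integrated out here as in [7].

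## Appendix A. Blocks of the overlap matrix

Stirling's bound and $l\log(l/r^2)-l+r^2\ge(\sqrt l-r)^2$ give

$$|e_l(z)|^2\le\frac{C\,e^{-(\sqrt l-r)^2/2}}{1+r},\qquad \sum_{l:\,|\sqrt l-r|\ge t}|e_l(z)|^2\le Ce^{-t^2/4}.\tag{A.1}$$

### A.1 Separated blocks

We prove the first statement of Lemma 1. The second is proved in appendix B.

Since $\partial_\phi(\bar e_le_m)=i(m-l)\bar e_le_m$, the divergence theorem gives

$$\langle e_l,Qe_m\rangle=\frac1{i(m-l)}\int_{\partial A}\bar e_le_m\,d\mu\qquad(l\ne m).$$

Here $d\mu=\pm r\,dr$, so $|d\mu|\le r\,ds$ with $s$ the arc length.

By splitting $Y$ in two, we may assume that it lies on one side of $X$, at distance $g\ge1$. Writing $1/|m-l|=\int_0^\infty e^{-\tau|m-l|}d\tau$ represents $T[X,Y]$ as an integral of rank-one operators. Therefore

$$\|T[X,Y]\|_1\le\int_{\partial A}r\,ds\int_0^\infty e^{-\tau g}\,b_Xb_Y\,d\tau,\qquad b_X^2=\sum_{l\in X}|e_l|^2e^{-2\tau k_l},\tag{A.2}$$

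where $k_l$ is the distance from $l$ to the end of $X$ that faces $Y$. The quantity $b_Y$ is defined likewise.

In case (a), (A.1) gives

$$b_X\le C\sqrt{\frac d{1+r}}\;e^{-c(r-R)^2},\qquad b_Y\le\frac{C(1+\tau^{-1/2})}{\sqrt{1+r}}.$$

By (3.1), the bound (A.2) is at most $C\sqrt{d/g}\le C$. In case (b) we have $b_Xb_Y\le Ce^{-c(r-R)^2}$, and (A.2) is at most $CR/g\le C$. ∎

### A.2 Windows

We prove Lemma 2 in three steps.

**Reduction to Hilbert matrices.** Outside the annulus of (T), modify $A$ by continuing the branches radially. Each orbital in the window satisfies $\int(r-R)^2|e_l|^2d^2z\le C$, so its weight outside the annulus is $O(R^{-2})$. The modification therefore costs trace norm $O(n/R^2)$.

The functions $g_l(r)=\sqrt{2\pi r}\,|e_l|$ are unit vectors in $L^2(0,\infty)$. Log-convexity of $\Gamma$ gives

$$\langle g_l,g_{l+1}\rangle=\frac{\Gamma(l+\frac32)}{\sqrt{l!\,(l+1)!}}\ge\sqrt{\frac{l+1}{l+\frac32}}.\tag{A.3}$$

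For each branch $j$, put $f_l=g_l\,e^{i(l-x)(\phi_j(r)-\phi_j(R))}$. From (A.3) and $|\phi_j'|\le C/R$, we get $\|f_l-f_x\|\le C|l-x|/R$ in the window.

Write $l=x+k$ and $m=x-1-k'$, with $0\le k,k'<n$. After the angular integration, branch $j$ contributes the entries

$$c_j\,e^{-i(k+k')\phi_j(R)}\,\frac{\langle f_l,f_m\rangle}{2\pi(k+k'+1)},\qquad|c_j|=1 .$$

The Hilbert matrix $\mathsf H$ with entries $1/(2\pi(k+k'+1))$ satisfies

$$\mathsf H=\frac1{2\pi}\int_0^\infty|\alpha_\tau\rangle\langle\alpha_\tau|\,d\tau,\qquad\alpha_\tau(k)=e^{-\tau(k+1/2)}\quad(0\le k<n).$$

Use $\langle f_l,f_m\rangle-1=\langle f_l-f_x,f_m\rangle+\langle f_x,f_m-f_x\rangle$. For fixed $\tau$, each of the two terms gives a product of two Hilbert-Schmidt operators. Replacing $\langle f_l,f_m\rangle$ by $1$ therefore costs trace norm at most

$$\frac CR\int_0^\infty\|(k+1)\alpha_\tau\|\,\|\alpha_\tau\|\,d\tau\le\frac CR\Big(1+\int_0^1\min(n,\tau^{-1})^2d\tau\Big)\le\frac{Cn}R .$$

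Thus $T[X,Y]\approx\sum_jc_j\mathsf U_j\mathsf H\mathsf U_j$, where $\mathsf U_j=\operatorname{diag}(e^{-ik\phi_j(R)})$.

**Orthogonality of the branches.** Extend all vectors by zero to $\ell^2(\mathbb Z)$. Let $\mathsf E$ project onto a fixed arc of Fourier modes around $0$, shorter than the separation of the angles $\phi_j(R)$.

Summing a geometric series gives $\|(1-\mathsf E)\alpha_\tau\|\le Ce^{-\tau/2}$. Also $\|\alpha_\tau\|\le\tau^{-1/2}$. Hence $\mathsf H\approx\mathsf E\mathsf H\mathsf E$. The operators $\mathsf U_j\mathsf E\mathsf H\mathsf E\mathsf U_j$ have mutually orthogonal ranges and initial spaces, so

$$\Phi(T[X,Y])=\nu(x)\,\Phi(\mathsf H)+O(1).$$

**The Hilbert matrix.** Let $\mathsf C_n$ be the operator with kernel $1/(2\pi(v+v'))$ on $L^2(1,n)$. It has the same rank-one representation as $\mathsf H$, with $e^{-\tau v}$ in place of $\alpha_\tau$.

Regard $\alpha_\tau$ as a step function on $(0,n)$. For $\tau\le1$, the two vectors differ by $O(1)$ in norm and have norm $O(\tau^{-1/2})$. For $\tau\ge1$, both have norm $O(e^{-\tau/2})$. So $\mathsf H\approx\mathsf C_n$.

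If the interval is cut at a point $v_0$, the off-diagonal blocks have trace norm at most

$$C\int_0^\infty\sqrt{v_0/\tau}\,e^{-\tau v_0}d\tau=O(1).$$

By dilation invariance, the locally bounded function $f(t)=\Phi(\mathsf C_{e^t})$ then satisfies $|f(t+t')-f(t)-f(t')|\le C$. Any such function is linear up to $O(1)$, because $\lim_k2^{-k}f(2^kt)$ is additive, locally bounded and within $C$ of $f$.

In the variable $\log v$, $\mathsf C_{e^t}$ is a convolution operator truncated to $(0,t)$, with symbol $1/(2\cosh\pi\xi)$. The first Szegő theorem [22] states that the normalized trace of each positive power of such an operator tends to $\frac1{2\pi}$ times the integral of that power of the symbol. Since $F(\sigma)/\sigma$ is continuous, polynomial approximation gives the slope

$$\frac1{2\pi}\int F\Big(\frac1{2\cosh\pi\xi}\Big)d\xi=\frac1{2\pi}\int H\Big(\frac1{1+e^{2\pi\xi}}\Big)d\xi=\frac1{12}.\qquad∎$$

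## Appendix B. The length term

### B.1 Coherent states

We use

$$\psi_w(z)=\pi^{-1/2}e^{-|z-w|^2/2+i\operatorname{Im}(\bar wz)},\qquad \Pi=\int|\psi_w\rangle\langle\psi_w|\,\frac{d^2w}\pi .$$

Let $a(w)=\operatorname{dist}(w,\partial A)$. We have $e^{-ca(w)^2}\le C\int_{\partial A}e^{-c|w-z|^2/2}ds$. With (3.1), this gives for every edge

$$\int e^{-ca(w)^2-c(|w|-R)^2}d^2w\le C .\tag{B.1}$$

The vector $B\psi_w=(1-\Pi)(Q-1_A(w))\psi_w$ has norm at most $e^{-a(w)^2/2}$. It is also pointwise at most $Ce^{-|z-w|^2/4}$.

Now $BP_X=\int|B\psi_w\rangle\langle P_X\psi_w|\,d^2w/\pi$. For $X$ as in (a), (A.1) gives $\|P_X\psi_w\|\le Ce^{-c(|w|-R)^2}$. So (B.1) proves the second statement of Lemma 1.

### B.2 Localization to arcs

We turn to Lemma 3. Let $\chi=1_D$. The vectors

$$(P-1_D(w))\psi_w,\qquad(\chi-1_D(w))\psi_w,\qquad(\chi-1_D(w))B\psi_w$$

all have norm at most $Ce^{-c\operatorname{dist}(w,\partial D)^2}$. By (B.1), both $BP$ and $\chi B\chi$ are within trace norm $O(M)$ of $\int_D|B\psi_w\rangle\langle\psi_w|\,d^2w/\pi$.

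Put $W=(1-Q)\Pi Q$, so that $B-B^*=W^*-W$. Each of $BP-(BP)^*$ and $\chi(W^*-W)\chi$ is, up to sign, an orthogonal sum of an operator and its adjoint. Hence

$$\Phi(BP)=\Phi(\chi W\chi)+O(M).$$

For a region $\Omega$, let $W(\Omega)=\int_\Omega|(1-Q)\psi_w\rangle\langle Q\psi_w|\,d^2w/\pi$. The integrand has trace norm at most $e^{-a(w)^2/2}$. The same Gaussian tails give

$$\|1_\Omega W1_\Omega-W(\Omega)\|_1\le C\int e^{-ca(w)^2-c\operatorname{dist}(w,\partial\Omega)^2}d^2w .\tag{B.2}$$

Fix a small $\epsilon>0$, and divide $\partial A\cap D$ into $O(M)$ arcs of length at most $\epsilon\Lambda$. Around an arc $\gamma$ of length $\ell$, parametrized by arc length, take the tube

$$\Omega_\gamma=\{\gamma(s)+iv\gamma'(s):\ 0\le s\le\ell,\ |v|<\epsilon\Lambda\}.$$

For small $\epsilon$ the tubes are disjoint, and the coordinates $(s,v)$ distort distances by at most a factor of 2. For a half-plane we need no subdivision, and we take infinite strips.

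A point in the symmetric difference of $D$ and $\bigcup\Omega_\gamma$ either has $a(w)\ge\epsilon\Lambda$ or lies within $a(w)$ of an edge circle. So $W(D)$ and $\sum W(\Omega_\gamma)$ differ by trace norm $O(M)$. The right side of (B.2) is $O(M)$ for $D$. For each tube it is $O(1)$, since only the neighbourhoods of the two ends of the arc contribute appreciably. Thus

$$\Phi(BP)=\sum_\gamma\Phi(1_{\Omega_\gamma}W1_{\Omega_\gamma})+O(M).\tag{B.3}$$

### B.3 Straightening an arc

Put $\theta(s,v)=\int_0^s\operatorname{Im}(\bar\gamma\gamma')\,ds+v\operatorname{Re}(\bar\gamma\gamma')$. Let $z$ and $w$ have coordinates $(s,v)$ and $(s',v')$, and set $\varrho=|s-s'|+|v|+|v'|$. Then

$$|z-w|^2=(s-s')^2+(v-v')^2+O(\varrho^3/\Lambda),$$

$$\operatorname{Im}(\bar wz)-\theta(s,v)+\theta(s',v')=-(v+v')(s-s')+O(\varrho^3/\Lambda).$$

To check these, note that both left sides are invariant under rigid motions. So we may take $\gamma(s')=0$ and $\gamma'(s')=1$, and use $|\gamma''|\le C/\Lambda$. The Jacobian of the coordinates is $1+O(|v|/\Lambda)$.

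Apply the unitary map given by these coordinates and the phase $e^{-i\theta}$. Up to a constant phase, $\psi_w$ becomes the coherent state for a straight boundary, with pointwise error at most

$$C\Lambda^{-1}(1+\varrho)^3e^{-((s-s')^2+(v-v')^2)/8}.$$

One of $Q\psi_w$ and $(1-Q)\psi_w$ is supported on the side opposite to $w$. The integrand of $1_{\Omega_\gamma}W(\Omega_\gamma)1_{\Omega_\gamma}$ therefore changes by trace norm at most $C\Lambda^{-1}e^{-cv'^2}$. The total change is $O(\ell/\Lambda)=O(1)$. For a half-plane there is no change.

Each term of (B.3) consequently equals $f(\ell)+O(1)$, where $f(\ell)$ is its value for a straight boundary and an infinite strip of width $\ell$. By (B.2) and translation invariance, $|f(\ell+\ell')-f(\ell)-f(\ell')|\le C$. As in appendix A, it follows that $f(\ell)=\kappa'\ell+O(1)$ for a universal constant $\kappa'$.

To identify $\kappa'$, apply the same argument to a disc of radius $r$ in the completely filled level. It gives

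$$\sum_{l\ge0}H(p_l)=2\pi r\kappa'+O(1),$$

where $p_l$ is the probability that a Poisson variable of mean $r^2$ exceeds $l$. By the central limit theorem, $p_l$ approaches $\frac12\operatorname{erfc}((l-r^2)/(\sqrt2\,r))$, and (A.1) controls the tails. The sum divided by $2\pi r$ therefore tends to $\kappa$, in agreement with [8,9]. So $\kappa'=\kappa$, and (B.3) proves Lemma 3. ∎

## References

[1] S. Ryu and T. Takayanagi, hep-th/0603001.

[2] E. A. Mazenc and D. Ranard, arXiv:1910.07449.

[3] S. R. Das, A. Kaushal, G. Mandal and S. P. Trivedi, arXiv:2004.00613; S. R. Das, A. Kaushal, S. Liu, G. Mandal and S. P. Trivedi, arXiv:2011.13857.

[4] S. Corley, A. Jevicki and S. Ramgoolam, hep-th/0111222; D. Berenstein, hep-th/0403110.

[5] Y. Takayama and A. Tsuchiya, hep-th/0507070.

[6] H. Lin, O. Lunin and J. Maldacena, hep-th/0409174.

[7] A. Tsuchiya and K. Yamashiro, arXiv:2201.06871.

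[8] I. D. Rodríguez and G. Sierra, arXiv:0811.2188.

[9] L. Charles and B. Estienne, Commun. Math. Phys. 376 (2020) 521; H. Leschke, A. V. Sobolev and W. Spitzer, Commun. Math. Phys. 381 (2021) 673.

[10] S. R. Das, S. Hampton and S. Liu, arXiv:2201.08330.

[11] B. Lacroix-A-Chez-Toine, S. N. Majumdar and G. Schehr, Phys. Rev. A 99 (2019) 021602.

[12] P. Goswami, A. Dhar, S. N. Majumdar and A. Kundu, arXiv:2608.05722.

[13] B. Estienne and J.-M. Stéphan, arXiv:1911.10125; P.-G. Rozon, P.-A. Bolteau and W. Witczak-Krempa, arXiv:1911.11128.

[14] P. Pfeiffer and W. Spitzer, arXiv:2607.09467.

[15] H. J. Landau and H. Widom, J. Math. Anal. Appl. 77 (1980) 469; H. Casini, C. D. Fosco and M. Huerta, J. Stat. Mech. (2005) P07007.

[16] M. Fannes, B. Haegeman and M. Mosonyi, J. Math. Phys. 44 (2003) 6005; V. Alba, M. Fagotti and P. Calabrese, J. Stat. Mech. (2009) P10020.

[17] C. Dasgupta and S.-k. Ma, Phys. Rev. B 22 (1980) 1305; G. Refael and J. E. Moore, Phys. Rev. Lett. 93 (2004) 260602.

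[18] I. Klich, J. Phys. A 39 (2006) L85; S. Sugishita, arXiv:2105.13726.

[19] L. Mirsky, Quart. J. Math. 11 (1960) 50.

[20] M. M. Caldarelli, D. Klemm and P. J. Silva, hep-th/0411203.

[21] V. Balasubramanian, J. de Boer, V. Jejjala and J. Simón, hep-th/0508023.

[22] M. Kac, W. L. Murdock and G. Szegő, J. Rational Mech. Anal. 2 (1953) 767.
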